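# Joint tails of sums of heavy-tailed vectors: the general few-large-jumps formula and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Fasen-Hartmann determined the tail of a sum of two independent nonnegative vectors that are regularly varying on the coordinate subcones. They assumed tail-equivalent margins and a separation condition on the rates. We remove both assumptions and allow any number of summands. Their product formula then fails and is replaced by a sum of weighted convolutions. For random walks and subordinators the new formula holds uniformly in time, over a range that is optimal without centring. We deduce a necessary and sufficient tail condition on the counting variable of a random sum. We also prove a converse that recovers the hidden tails of a Lévy measure from those of the process.

## 1. Known results and what is new

Let $E_i$ be the set of points of $[0,\infty)^d$ with at least $i$ positive coordinates. Convergence in $\mathbb M(E_i)$ means convergence of the integrals of bounded continuous functions whose support is bounded away from $[0,\infty)^d\setminus E_i$ [12].

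On $E_1$ the theory is classical. One large summand determines the tail of a sum [14], also when the number of summands grows [10, 13]. An infinitely divisible law is regularly varying if and only if its Lévy measure is [6, 9]. One-dimensional random sums are treated in [5, 7].

For $i\ge2$, the best general result I know is due to Das and Fasen-Hartmann [1, Theorem 3.1]; I quote the arXiv version. Let $Z^1,Z^2$ be independent, each with tail-equivalent margins, and suppose
$$P(Z^k\in t\,\cdot)/q^k_m(t)\to\nu^k_m\quad\text{in }\mathbb M(E_m),\qquad m=1,\dots,d. \tag{1}$$
The $q^k_m$ are regularly varying with negative index, and the limits may vanish from some $m$ on. Put $q_0^k=1$ and $\nu^k_0=\delta_0$. Let $r$ be the dominant product among the $q^1_mq^2_{i-m}$, and suppose the limits $c_m=\lim q^1_mq^2_{i-m}/r$ exist. Assume the *separation condition*: for $1\le m<i$, either $c_m=0$ or $q^k_{m+1}=o(q^k_m)$ for $k=1,2$.

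Then $P(Z^1+Z^2\in t\,\cdot)/r(t)$ converges in $\mathbb M(E_i)$. For $|S|=i$, the limit gives $\{z_j>x_j,\ j\in S\}$ the mass
$$\sum_{J\subseteq S}c_{|J|}\;\nu^1_{|J|}(z_j>x_j,\ j\in J)\;\nu^2_{i-|J|}(z_j>x_j,\ j\in S\setminus J). \tag{2}$$

The same paper treats sums of a random number $\tau$ of terms, assuming that $Ec^\tau<\infty$ for every $c>0$ and that the limit measures of all finite sums are proportional. It treats subordinators at a fixed time in three special regimes, which also underlie the recent ruin paper [3]. It gives no converse.

Several large jumps also appear in the path-level results of [12, 15] and in the formula of Forsström and Steif for symmetric stable laws [8]. Blanchet, Laeven, Wang and Zwart [4] prove sample-path large deviations for Lévy processes with hidden regular variation. There, time and space grow proportionally, and the indices increase strictly with the set of active directions. The present paper concerns values of sums, not paths.

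The new results are as follows.

1. **Finite sums (Theorem 1, Corollary 2).** We need neither separation nor tail equivalence, and Theorem 1 does not need the limits $c_m$. Formula (2) is false without separation (Example 1). We also obtain the true order in cases where the hypotheses of [1] hold but (2) vanishes identically (Example 2).
2. **Uniformity (Theorem 3).** One formula covers random walks and subordinators, uniformly in time.
3. **Random sums (Theorem 4).** Proportionality is dropped and a polynomial moment of $\tau$ suffices. The tail condition we impose on $\tau$ is also necessary.
4. **Converse (Theorem 5).** The equivalence of [6, 9] extends to all subcones and to convolution roots, under a non-oscillation condition on the rates. Without that condition, a subordinator can be regularly varying on $E_2$ at exactly one time (Example 3).

## 2. Definitions and results

Standard facts on regularly varying functions, including Karamata's theorem, are in [16].

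### Tail systems

As in the original approach to hidden regular variation [14], we work in the compact space $K=[0,\infty]^d$, on which addition is continuous. For $B\subseteq[d]=\{1,\dots,d\}$ and $x\in(0,\infty)^B$, put
$$U_B=\{z\in K:z_j>0\ \forall j\in B\},\qquad R_B(x)=\{z\in K:z_j>x_j\ \forall j\in B\}.$$
A scalar $x$ means equal thresholds. A set is relatively compact in $U_B$ exactly when it lies in some $R_B(a)$ with $a>0$. Functions in $C_c(U_B)$ are extended by zero to $K$. Write $F_t=F(t\,\cdot)$.

**Definition.** *Rates* are positive functions $p_B$, $\emptyset\ne B\subseteq[d]$, that are regularly varying with indices $-\alpha_B<0$. A probability law or Lévy measure $F$ on $[0,\infty)^d$ has the *tail system* $(p_B,\mu_B)$ if, for every such $B$,
$$F_t/p_B(t)\to\mu_B\quad\text{vaguely on }U_B\quad(t\to\infty),$$
where $\mu_B$ is a Radon measure, possibly zero. The system is *exact* if no $\mu_B$ is zero. We write $p_j,\alpha_j,\mu_j$ when $B=\{j\}$.

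Hypothesis (1) gives a tail system, with $p_B=q_{|B|}$ and $\mu_B=\nu_{|B|}|_{U_B}$.

More generally, it suffices that $F_t(R_T(x))/p_B(t)$ has a finite limit for all $B\subseteq T$ and all $x$. Indeed, the family $F_t/p_B(t)$ is then vaguely relatively compact, and these rectangles form a generating $\pi$-system. For instance, identical Pareto margins with any nonsingular Gaussian copula satisfy
$$F_t(R_T(x))\sim t^{-\alpha_T}(\log t)^{\beta_T}g_T(x),\qquad g_T>0,$$
by [2, Theorem 3.1]. Bounded ratios of such rates converge, so all these models have exact tail systems.

Each $\mu_B$ is homogeneous: $\mu_B(c\,\cdot)=c^{-\alpha_B}\mu_B$. We use two facts about a homogeneous Radon measure on $U_B$.

- **(H1)** It does not charge a hyperplane $\{z_j=c\}$ with $0<c<\infty$. Otherwise the dilates would be uncountably many disjoint sets of positive mass.
- **(H2)** If it is nonzero, it charges every $R_B(x)$, since the dilates of this set exhaust $U_B$.

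### Finite sums

Let $Z^1,\dots,Z^n$ be independent, with laws $F^k$ and tail systems $(p^k_B,\mu^k_B)$. Set $p^k_\emptyset=1$ and $\mu^k_\emptyset=\delta_0$. Then $F^k_t/p^k_\emptyset\to\mu^k_\emptyset$ on $U_\emptyset=K$ as well.

Fix a nonempty $S\subseteq[d]$. An *allocation* is a list $\mathbf B=(B_1,\dots,B_n)$ of disjoint, possibly empty sets with union $S$. Put $p_{\mathbf B}=\prod_kp^k_{B_k}$, and define a measure on $U_S$ by
$$M_{\mathbf B}(A)=\int\frac{1_A(x^1+\dots+x^n)}{\prod_{j\in S}\#\{k:x^k_j>0\}}\ \prod_{k=1}^n\mu^k_{B_k}(dx^k). \tag{3}$$
This measure is homogeneous. Call $\mathbf B$ *admissible* if $M_{\mathbf B}$ is Radon, that is, if $M_{\mathbf B}(R_S(1))<\infty$.

A *test set* is a relatively compact Borel set $A\subset U_S$ with $M_{\mathbf B}(\partial A)=0$ for all admissible $\mathbf B$. By (H1), every rectangle $R_T(x)$ with $T\supseteq S$ is a test set.

**Theorem 1.** *Let $r_S=\sum_{\mathbf B}p_{\mathbf B}$, summed over all allocations. Every inadmissible allocation has $p_{\mathbf B}=o(r_S)$. For every test set $A$,*
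$$P(Z^1+\dots+Z^n\in tA)=\sum_{\mathbf B\ \mathrm{admissible}}p_{\mathbf B}(t)M_{\mathbf B}(A)+o(r_S(t)). \tag{4}$$
*If the tail systems are exact and $A=R_S(x)$, the sum in (4) has exact order $r_S(t)$, so (4) is an asymptotic equivalence.*

Suppose that no $\mu^k_{B_k}$ charges $\{z_j>0\}$ for any $j\in S\setminus B_k$. Then $M_{\mathbf B}(R_S(x))=\prod_k\mu^k_{B_k}(R_{B_k}(x))$, as in (2). In general the large summands overlap, and (3) accounts for this.

**Corollary 2.** *Let $Z^1,\dots,Z^n$ be independent and satisfy (1), with zero limits allowed. Fix $i$. Let $r>0$ be a function such that the limits $c_{m_1,\dots,m_n}=\lim\prod_kq^k_{m_k}/r$ exist and are finite whenever $\sum_k m_k=i$. Then $P(\sum_kZ^k\in t\,\cdot)/r(t)$ converges in $\mathbb M(E_i)$. On each $U_S$ with $|S|=i$, the limit is*
$$\sum_{\mathbf B\ \mathrm{admissible}}c_{|B_1|,\dots,|B_n|}M_{\mathbf B}.$$

For $n=2$ this is the convergence in [1, Theorem 3.1], without separation or tail equivalence.

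### Random walks and subordinators

We treat two settings together. In both, $F$ is not concentrated at $0$.

- **(I)** $s\in\mathbb N$, and $W_s=Z^1+\dots+Z^s$ has i.i.d. terms with law $F$ on $[0,\infty)^d$. Put $\gamma=0$ and $s^{[k]}=s(s-1)\cdots(s-k+1)$.
- **(II)** $s>0$, and $W$ is a subordinator in $[0,\infty)^d$ with drift $\gamma$ and Lévy measure $F$. Put $s^{[k]}=s^k$.

Let $\mathcal P(S)$ be the set of partitions of $S$. For $\pi\in\mathcal P(S)$ put $p_\pi=\prod_{B\in\pi}p_B$, and define $M_\pi$ by (3), with one factor $\mu_B$ for each block. Admissibility and test sets are defined as before. Note that $M_{\{S\}}=\mu_S$. Put
$$r_S(s,t)=\sum_{\pi\in\mathcal P(S)}s^{[|\pi|]}p_\pi(t),\qquad h_j(t)=\int\min(z_j/t,1)\,F(dz),\qquad h=\sum_{j=1}^dh_j.$$

We consider sequences of pairs $(s,t)$ with $t\to\infty$ in one of two regimes, each with a centring vector $b$.

- **(U)** $s\,h(t)\to0$, and $b=0$.
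- **(C)** $\min_j\alpha_j>1$, $s\le t^\beta$ for a fixed $\beta<\min(2,\alpha_1,\dots,\alpha_d)$, and $b=EW_1$.

Regime (U) includes every fixed $s$. Positive parts are taken coordinatewise.

**Theorem 3.** *Let $F$ have a tail system. Along every sequence in (U) or (C), and for every test set $A$,*
$$P\big((W_s-sb)^+\in tA\big)=\sum_{\pi\ \mathrm{admissible}}s^{[|\pi|]}p_\pi(t)M_\pi(A)+o(r_S(s,t)). \tag{5}$$
*If the system is exact and $A=R_S(x)$, then (5) is an asymptotic equivalence.*

*The range (U) is optimal. If all $\mu_j\neq0$, and (5) holds with $b=0$ along a sequence for all $S=\{j\}$ and all $A=R_{\{j\}}(x)$, then $s\,h(t)\to0$.*

The three Lévy regimes of [1] are the cases in which only the one-block partition contributes, only the partition into singletons contributes, or all partitions have the same $p_\pi M_\pi$.

### Random sums

In setting (I), let $F$ have a tail system. Assume that $h$ is regularly varying, with index $-\kappa<0$, and that $p_B=O(h)$ for all $B$. By Karamata's theorem, both assumptions hold for exact systems and in the setting of [1].

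Fix $S$. The function $r=\sum_{\pi\in\mathcal P(S)}p_\pi$ is regularly varying, with index $-\rho$, say. Let $\mathcal D$ be the set of partitions with $\sum_{B\in\pi}\alpha_B=\rho$, and let $k^*=\max_{\pi\in\mathcal D}|\pi|$.

**Theorem 4.** *Let $\tau$ be a nonnegative integer variable, independent of the summands, with $E\tau^{k^*}<\infty$. If*
$$P(\tau>1/h(t))=o(r(t)), \tag{6}$$
*then for every test set $A$,*
$$P(W_\tau\in tA)=\sum_{\pi\in\mathcal D\ \mathrm{admissible}}E\big[\tau^{[|\pi|]}\big]\,p_\pi(t)M_\pi(A)+o(r(t)). \tag{7}$$
*Conversely, suppose $h=O(h_j)$ for all $j\in S$, as holds for tail-equivalent margins or for finite positive means. Then (7) for the single set $A=R_S(1)$ implies (6).*

The moment assumption makes the coefficients in (7) finite. For finite means, (6) reads $P(\tau>t)=o(r(t))$. In all cases $k^*\le\rho/\kappa$, so one finite moment of order greater than $\rho/\kappa$ gives both conditions. Geometric $\tau$, excluded in [1], is therefore covered.

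### The converse

Call rates *compatible* if $p_Bp_C/p_{B\cup C}$ has a finite limit for all disjoint nonempty $B,C$. Then $c_\pi=\lim p_\pi/p_S$ exists and is finite for every $\pi\in\mathcal P(S)$.

**Theorem 5.** *In setting (I) or (II), let $(p_B)$ be compatible rates. The following are equivalent.*

- *(a) $F$ has a tail system with these rates.*
- *(b) For some $s$, the law of $W_s$ has a tail system with these rates.*
- *(c) For every $s$, the law of $W_s$ has a tail system with these rates.*

*The tail measures of $W_s$ are then*
$$\mu_S^{(s)}=s\mu_S+\sum_{\pi\ \mathrm{admissible},\ |\pi|\ge2}s^{[|\pi|]}c_\pi M_\pi. \tag{8}$$
*They are all carried by $[0,\infty)^d$ if and only if all the $\mu_S$ are.*

Formula (8) determines the $\mu_S$ recursively from the $\mu_S^{(s)}$. When $p_B$ depends only on $|B|$, the theorem also gives the equivalence for $\mathbb M$-convergence on $E_1,\dots,E_d$.

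Suppose a subordinator has an exact tail system at time $s$. Increasing events of a Poisson process are positively correlated [11, Theorem 20.4], so the ratios $p_Bp_C/p_{B\cup C}$ are automatically bounded. In this case compatibility only excludes oscillation.

## 3. Proofs for finite sums

For $\varepsilon\ge0$ and $\mathbf x=(x^1,\dots,x^n)\in K^n$, put
$$N^\varepsilon_j(\mathbf x)=\#\{k:x^k_j>\varepsilon\},\qquad w^\varepsilon_{\mathbf B}(\mathbf x)=\prod_k\prod_{j\in B_k}\frac{1\{x^k_j>\varepsilon\}}{N^\varepsilon_j(\mathbf x)},$$
with $0/0=0$. Expanding a product of sums gives
$$\sum_{\mathbf B}w^\varepsilon_{\mathbf B}(\mathbf x)=\prod_{j\in S}\sum_k\frac{1\{x^k_j>\varepsilon\}}{N^\varepsilon_j(\mathbf x)}=1\{N_j^\varepsilon(\mathbf x)\ge1\ \forall j\in S\}. \tag{9}$$
For $f\in C_c(U_S)$ define
$$I^\varepsilon_{\mathbf B}(f,t)=\int f\Big(\sum_kx^k\Big)w^\varepsilon_{\mathbf B}(\mathbf x)\prod_kF^k_t(dx^k).$$
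Let $M^\varepsilon_{\mathbf B}(f)$ be the same integral against $\prod_k\mu^k_{B_k}$, so that $M^0_{\mathbf B}=M_{\mathbf B}$. This notation and the next two lemmas also apply to partitions, viewed as allocations without empty blocks.

**Lemma 6.** *Suppose $F^k_t/p^k_{B_k}(t)\to\mu^k_{B_k}$ vaguely on $U_{B_k}$ for each $k$. Then for every $\varepsilon>0$,*
$$I^\varepsilon_{\mathbf B}(f,t)/p_{\mathbf B}(t)\to M^\varepsilon_{\mathbf B}(f),$$
*and the limit is finite.*

*Proof.* The normalised product measures converge vaguely on $\prod_kU_{B_k}$. The integrand is bounded and vanishes outside the relatively compact set $\prod_kR_{B_k}(\varepsilon)$. Its discontinuities lie in the hyperplanes $\{x^k_j=\varepsilon\}$, which are null for the limit by (H1). ∎

**Lemma 7.** *Let $\Lambda_l$ be Radon measures on $U_S$, and let $c_{\mathbf B,l}\in[0,1]$ for $\mathbf B$ in a finite family. Suppose that for each $0\le f\in C_c(U_S)$ and all sufficiently small $\varepsilon>0$,*
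$$\Lambda_l(f)-\sum_{\mathbf B}c_{\mathbf B,l}M^\varepsilon_{\mathbf B}(f)\to0\qquad(l\to\infty).$$
*Then $c_{\mathbf B,l}\to0$ for inadmissible $\mathbf B$. Moreover, $\Lambda_l-\sum_{\mathbf B\ \mathrm{admissible}}c_{\mathbf B,l}M_{\mathbf B}$ tends to zero on $C_c(U_S)$ and on test sets.*

*Proof.* It suffices to argue along subsequences on which all $c_{\mathbf B,l}$ converge, to $c_{\mathbf B}$ say. Then
$$\lim_l\Lambda_l(f)=\sum_{\mathbf B}c_{\mathbf B}M^\varepsilon_{\mathbf B}(f)$$
for all small $\varepsilon$. So the right side is finite and does not depend on $\varepsilon$.

On $\prod_kU_{B_k}$ we have $w^\varepsilon_{\mathbf B}\to w^0_{\mathbf B}$ pointwise as $\varepsilon\downarrow0$. By Fatou's lemma, $M_{\mathbf B}(f)<\infty$ whenever $c_{\mathbf B}>0$. Since $f$ is arbitrary, every such $\mathbf B$ is admissible.

On the same set, $w^\varepsilon_{\mathbf B}\le1\le n^dw^0_{\mathbf B}$, where $n$ is the length of $\mathbf B$. Dominated convergence gives $M^\varepsilon_{\mathbf B}(f)\to M_{\mathbf B}(f)$ for admissible $\mathbf B$. Hence $\Lambda_l\to\sum_{c_{\mathbf B}>0}c_{\mathbf B}M_{\mathbf B}$ vaguely. The portmanteau theorem gives the claim for test sets. ∎

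*Proof of Theorem 1.* Let $f$ be supported in $R_S(a)$, and let $0<\varepsilon<a/n$. If $f(\sum_kx^k)\neq0$, then $N_j^\varepsilon(\mathbf x)\ge1$ for all $j\in S$. By (9) and Lemma 6,
$$Ef\Big(\sum_kZ^k/t\Big)=\sum_{\mathbf B}I^\varepsilon_{\mathbf B}(f,t)=\sum_{\mathbf B}p_{\mathbf B}(t)M^\varepsilon_{\mathbf B}(f)+o(r_S(t)).$$
Divide by $r_S(t)$ and apply Lemma 7 along any sequence $t\to\infty$. This gives the first two assertions.

For exact systems every $M_{\mathbf B}$ is nonzero, since $w^0_{\mathbf B}>0$ on $\prod_kU_{B_k}$. By (H2), each admissible $M_{\mathbf B}$ charges $R_S(x)$. The admissible $p_{\mathbf B}$ sum to $(1+o(1))r_S$, and the last assertion follows. ∎

*Proof of Corollary 2.* For $|S|=i$ we have $r_S=O(r)$, so the preceding proof gives the stated vague limit on $U_S$. A partition of unity then gives vague convergence on $U=\bigcup_{|S|=i}U_S$. By (3), the limit does not charge points with an infinite coordinate.

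Let $A\subset E_i$ be a Borel set bounded away from $[0,\infty)^d\setminus E_i$. It is relatively compact in $U$, and its boundaries in $K$ and in $[0,\infty)^d$ differ only by points with an infinite coordinate. So convergence holds on every such continuity set. This is equivalent to $\mathbb M$-convergence [12, Theorem 2.1]. ∎

## 4. The uniform expansion

The next proposition assumes only upper bounds on $F$, which is what makes the converse possible. Its treatment of small jumps follows the truncation method of Fuk and Nagaev [13].

**Proposition 8.** *In setting (I) or (II), let $(p_B)$ be rates with $F_t(R_B(1))=O(p_B(t))$ for all $B$. Fix a sequence in (U) or (C), and let $0\le f\in C_c(U_S)$. For all sufficiently small $\varepsilon>0$,*
$$Ef\big((W_s-sb)^+/t\big)=\sum_{\pi\in\mathcal P(S)}s^{[|\pi|]}I^\varepsilon_\pi(f,t)+o(r_S(s,t)). \tag{10}$$

*Proof.* Let $f$ be supported in $R_S(a)$, and let $0<\varepsilon\le1$. Let $\xi$ be the configuration of the summands, or of the jumps up to time $s$, divided by $t$. Points are labelled, so repeated values count as distinct points. For a configuration $\zeta$, let $N_j(\zeta)$ count its points with $x_j>\varepsilon$, and put
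$$V(\zeta)=\frac{s(\gamma-b)}t+\sum_{x\in\zeta}x,\qquad T_j(\zeta)=\frac{s(\gamma_j-b_j)}t+\sum_{x\in\zeta}x_j1\{x_j\le\varepsilon\}.$$
Thus $V(\xi)=(W_s-sb)/t$. For measurable $G\ge0$,
$$E\sum_{x^1,\dots,x^k\in\xi\ \mathrm{distinct}}G\big(\mathbf x,\xi\setminus\{x^1,\dots,x^k\}\big)=s^{[k]}\int EG(\mathbf x,\xi')\,F_t^{\otimes k}(d\mathbf x). \tag{11}$$
In (I), $\xi'$ consists of $s-k$ independent points with law $F_t$, and both sides vanish if $s<k$. In (II), $\xi'$ is a copy of $\xi$, and (11) is the multivariate Mecke equation [11, Chapter 4].

**Step 1: marginal estimates.** Put $v_j=s\int\min(z_j/t,1)^2F(dz)$. We claim that there is an integer $m\ge2$, independent of $\varepsilon$, such that for all $j\in[d]$,
$$v_j\to0,\qquad v_j^m=o(sp_j(t)),\qquad ET_j(\xi)\to0. \tag{12}$$

In (U), $s=o(t)$ because $th(t)$ is positive and nondecreasing; put $\beta=1$ there. In (C) we may assume $\beta\ge1$. In both regimes, $s\le t^\beta$ eventually.

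Suppose $\alpha_j>\beta$, and choose $\theta$ with $\beta<\theta<\min(2,\alpha_j)$. Then $\int z_j^\theta F(dz)<\infty$, so
$$v_j\le Cst^{-\theta}\le Ct^{\beta-\theta}\to0.$$
Also $v_j^m\le C^mst^{-(m-1)(\theta-\beta)}$, which is $o(sp_j(t))$ for large $m$.

Suppose $\alpha_j\le\beta$. Then we are in (U) and $\alpha_j\le1$. We have $v_j\le sh(t)\to0$, and Karamata's theorem gives
$$v_j=2st^{-2}\int_0^ty\,F(z_j>y)\,dy=O(sp_j(t)).$$
Hence $v_j^2=o(sp_j(t))$.

Finally, in (U) we have $0\le ET_j(\xi)\le s\gamma_j/t+sh(t)\to0$. In (C),
$$|ET_j(\xi)|=\frac st\int z_j1\{z_j>\varepsilon t\}F(dz)\le C\varepsilon^{1-\theta}st^{-\theta}\to0.$$
This proves (12).

Since $\operatorname{Var}T_j(\xi)\le v_j$ and $EN_j(\xi)\le v_j/\varepsilon^2$, it follows that
$$P(N_j(\xi)\ne0)\to0\ \text{ for all }j,\qquad V(\xi)\to0\ \text{ in probability}. \tag{13}$$
The same holds for $\xi'$ when $k\le d$. In (I) this is because only $k$ points are deleted, and each tends to zero in probability.

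**Step 2: small jumps.** In both settings we have Bennett's bound
$$\log Ee^{\lambda(T_j(\xi)-ET_j(\xi))}\le v_j\,\frac{e^{\lambda\varepsilon}-1-\lambda\varepsilon}{\varepsilon^2},\qquad\lambda>0.$$
Markov's inequality with $e^{\lambda\varepsilon}=1+\varepsilon y/v_j$ gives, for $y>0$,
$$P\big(T_j(\xi)-ET_j(\xi)\ge y\big)\le\big(ev_j/(\varepsilon y)\big)^{y/\varepsilon}.$$
This is trivial if $v_j=0$. From now on let $\varepsilon\le a/(4md)$, and put $Q_j=P(T_j(\xi)\ge a/2)$. Taking $y=a/4$ and using (12), we get $Q_j=O(v_j^{md})$, so
$$Q_j^{1/d}=o(sp_j(t)). \tag{14}$$

**Step 3: some coordinate has no large jump.** Fix $\emptyset\ne J\subseteq S$. Consider the event that $f(V(\xi)^+)\neq0$ and $\{j\in S:N_j(\xi)=0\}=J$. On it, $T_j(\xi)=V_j(\xi)>a$ for all $j\in J$.

For each $j\in S\setminus J$, choose a point with $x_j>\varepsilon$. The distinct points chosen can be indexed by the blocks of some $\sigma\in\mathcal P(S\setminus J)$, with $x^B\in R_B(\varepsilon)$. Deleting them lowers each $T_j$ by at most $d\varepsilon\le a/2$. Also, $T_j(\xi')$ is stochastically at most $T_j(\xi)$. By (11), the event has probability at most
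$$\sum_{\sigma\in\mathcal P(S\setminus J)}s^{[|\sigma|]}\prod_{B\in\sigma}F_t(R_B(\varepsilon))\cdot\min_{j\in J}Q_j. \tag{15}$$

By (14),
$$\min_{j\in J}Q_j\le\prod_{j\in J}Q_j^{1/d}=o\Big(\prod_{j\in J}sp_j(t)\Big).$$
Moreover, $F_t(R_B(\varepsilon))=O(p_B(t))$. Adding the singletons of $J$ to $\sigma$ gives a partition of $S$. So (15) is $o\big(\sum_{\pi\in\mathcal P(S)}s^{|\pi|}p_\pi(t)\big)$.

In (II), this is $o(r_S(s,t))$. In (I), $T_j\le s\varepsilon$, so (15) vanishes unless $s\ge d$. For $s\ge d$ and $k\le d$ we have $s^k\le d^ds^{[k]}$, and the same conclusion holds.

**Step 4: every coordinate in $S$ has a large jump.** Expand the indicator of this event as in (9), and group the coordinates that select the same point. By (11), the event contributes
$$\sum_{\pi\in\mathcal P(S)}s^{[|\pi|]}\int E\Bigg[f\Big(\Big(\sum_{B\in\pi}x^B+V(\xi')\Big)^+\Big)\prod_{B\in\pi}\prod_{j\in B}\frac{1\{x^B_j>\varepsilon\}}{N^\varepsilon_j(\mathbf x)+N_j(\xi')}\Bigg]\prod_{B\in\pi}F_t(dx^B)$$
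to the left side of (10).

Since $f$ is continuous on the compact space $K$, we have $\sup_{z\in K}|f((z+v)^+)-f(z)|\to0$ as $v\to0$. By (13) for $\xi'$, the inner expectation therefore differs from $f(\sum_Bx^B)w_\pi^\varepsilon(\mathbf x)$ by at most
$$o(1)\prod_{B\in\pi}1\{x^B\in R_B(\varepsilon)\},$$
uniformly in $\mathbf x$. The total error is $o(r_S(s,t))$. Together with Step 3, this proves (10). ∎

*Proof of Theorem 3.* Insert Lemma 6 into (10), divide by $r_S(s,t)$, and apply Lemma 7 with coefficients $s^{[|\pi|]}p_\pi(t)/r_S(s,t)$. This gives (5). The assertion about exact systems follows as in Theorem 1.

For optimality, the assumption says that
$$P(W_{s,j}>tx)\sim C_j\,sp_j(t)\,x^{-\alpha_j}\qquad\text{for every }x>0,$$
with $C_j>0$. The left side is at most $1$ and $x$ can be arbitrarily small, so $sp_j(t)\to0$. Hence $W_{s,j}/t\to0$ in probability. In both settings,
$$Ee^{-W_{s,j}/t}\le\exp\Big(-s\int(1-e^{-z_j/t})F(dz)\Big)\le\exp\big(-(1-e^{-1})\,sh_j(t)\big).$$
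The left side tends to $1$, so $sh_j(t)\to0$ for each $j$. ∎

## 5. Proof of Theorem 4

For large $t$, $h$ is continuous and strictly decreasing. Put $u=1/h(t)$ and write $r(t)=g(u)$. Then $g$ is regularly varying with index $-\rho/\kappa$, and (6) says that $P(\tau>u)=o(g(u))$.

**Sufficiency.** For each fixed $\delta>0$ we have $P(\tau>\delta u)=o(g(u))$. So we can let $\delta=\delta(u)\to0$ so slowly that $\delta u\to\infty$ and still $P(\tau>\delta u)=o(r(t))$.

Theorem 3 holds along every sequence in (U), hence uniformly for $1\le s\le\delta u$. We average (5) over the law of $\tau$ on this range. Then (7), including its error term, follows once we show that for every $\pi\in\mathcal P(S)$, with $k=|\pi|$,
$$E\big[\tau^{[k]};\tau\le\delta u\big]\,p_\pi(t)=\begin{cases}E[\tau^{[k]}]\,p_\pi(t)+o(r(t)),&\pi\in\mathcal D,\\ o(r(t)),&\pi\notin\mathcal D.\end{cases}$$
For $\pi\in\mathcal D$ this follows from $E\tau^{k^*}<\infty$. For $\pi\notin\mathcal D$, use
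$$E[\tau^k;\tau\le u]\le k\int_0^uy^{k-1}P(\tau>y)\,dy.$$

- If $k>\rho/\kappa$, Karamata's theorem shows that the integral is $o(u^kg(u))$. Since $p_\pi(t)=O(u^{-k})$, the product is $o(r(t))$.
- If $k\le\rho/\kappa$, the integral is $O(u^\eta)$ for every $\eta>0$. Since $p_\pi/r$ is regularly varying with negative index, the product is again $o(r(t))$.

**Necessity.** Let $A=R_S(1)$. Fix $n_0$, and subtract from (7) the expansions (5) for $s\le n_0$, weighted by $P(\tau=s)$. This gives
$$\limsup_{t\to\infty}\frac{P(W_\tau\in tA,\ \tau>n_0)}{r(t)}\le C\,E[\tau^{k^*};\tau>n_0], \tag{16}$$
with $C$ independent of $n_0$.

The variable $\sum_{k\le n}\min(Z^k_j/t,1)$ is at most $W_{n,j}/t$. It has mean $nh_j(t)$ and variance at most $nh_j(t)$. Since $h=O(h_j)$ for $j\in S$, Chebyshev's inequality gives a constant $C'$ such that $P(W_n\in tA)\ge1/2$ for all large $t$ and all $n>C'u$. Thus, for large $t$,
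$$P(\tau>C'u)\le2P(W_\tau\in tA,\ \tau>n_0).$$
Letting $n_0\to\infty$ in (16) gives $P(\tau>C'u)=o(g(u))$. As $g$ is regularly varying, this is (6). ∎

## 6. Proof of Theorem 5

Assume (a). The proof of Theorem 3, with $s$ fixed, gives (c) and (8), because $r_S(s,t)=O(p_S(t))$. Clearly (c) implies (b).

Assume (b). If one summand or jump lies in $tR_B(1)$, so does $W_s$. Hence $P(W_s\in tR_B(1))$ is at least $F_t(R_B(1))$ in (I), and at least $1-e^{-sF_t(R_B(1))}$ in (II). In both cases $F_t(R_B(1))=O(p_B(t))$, so Proposition 8 applies.

For small $\varepsilon$, the one-block integral $I^\varepsilon_{\{S\}}(f,t)$ equals $F_t(f)$. Therefore, for $0\le f\in C_c(U_S)$,
$$s\,\frac{F_t(f)}{p_S(t)}=\frac{Ef(W_s/t)}{p_S(t)}-\sum_{|\pi|\ge2}s^{[|\pi|]}\,\frac{p_\pi(t)}{p_S(t)}\,\frac{I^\varepsilon_\pi(f,t)}{p_\pi(t)}+o(1).$$

We now use induction on $|S|$. The first term on the right converges by (b). Every block of a partition with $|\pi|\ge2$ is a proper subset of $S$. So each term of the sum converges, by compatibility, the induction hypothesis and Lemma 6. For $|S|=1$ the sum is empty.

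Thus $F_t(f)/p_S(t)$ converges for every $f\in C_c(U_S)$. The limit is a positive linear functional, hence a Radon measure $\mu_S$. This proves (a).

Finally, (8) gives $\mu^{(s)}_S\ge s\mu_S$. By (3), $M_\pi$ is carried by $[0,\infty)^d$ whenever all the $\mu_B$ are. These two facts give the last assertion. ∎

## 7. Examples

**Example 1: formula (2) fails without separation.** Let $d=3$ and $Z=Y\Theta$. Here $P(Y>y)=1/y$ for $y\ge1$, and $\Theta$ is independent of $Y$ and uniform on $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. The margins are identical. Hypothesis (1) holds with $q_1=q_2=1/t$ and a zero limit on $E_3$. Only separation fails.

For two independent copies and $r=t^{-2}$, formula (2) assigns to $R_{[3]}(1)$ the mass $6\cdot\frac23\cdot\frac13=\frac43$. The true probability is exactly $\frac23t^{-2}$ for $t\ge1$, since the two directions must differ and both radii must exceed $t$.

In (3), a pair of jumps in different directions belongs to two allocations, each with weight $1/2$. The limit on $E_3$ is therefore the convolution $\nu_1*\nu_1$. For $x\ge2$ it gives
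$$t^2P\big(Z^1+Z^2\in tR_{[3]}(x,1,1)\big)\to\frac29\Big(\frac4x+\frac{2\log(x-1)}{x^2}\Big).$$
The logarithm comes from two large jumps adding in the first coordinate.

**Example 2: formula (2) can miss the order.** Let $d=4$. With probability $1/2$, let $Z$ have independent coordinates with tail $1/y$, $y\ge1$. Otherwise let $Z=(Y,Y,0,0)$, where $P(Y>y)=y^{-3/2}$, $y\ge1$.

The indices on $E_1,\dots,E_4$ are $1,\frac32,3,4$, and all hypotheses of [1, Theorem 3.1] hold. For two copies on $E_4$, that theorem normalises by $t^{-3}$. But (2) is identically zero, because $\nu_2$ is carried by $\{z_3=z_4=0\}$.

The exact rates are $p_{\{1,2\}}=t^{-3/2}$ and $p_B=t^{-|B|}$ otherwise. Theorem 1 gives
$$P\big(Z^1+Z^2\in tR_{[4]}(x)\big)\sim\frac{t^{-7/2}}{2\max(x_1,x_2)^{3/2}\,x_3x_4}.$$

**Example 3: hidden regular variation at exactly one time.** Let $d=2$ and $L(x)=2+\sin\log\log x$ for $x\ge e$. This function is slowly varying and oscillates over $[1,3]$. Let $W$ be the compound Poisson process whose Lévy measure $F$ is the sum of three parts:

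- the density $L(x)x^{-2}$, $x\ge e$, on each axis;
- the density $(9-L(x)L(y))x^{-2}y^{-2}$ on $\{x,y\ge e,\ \sqrt x\le y\le x^2\}$;
- the image of $2x^{-3}dx$, $x\ge1$, under $x\mapsto(x,x)$.

The last two parts have marginal tails $O(t^{-3/2})$. So, with $p_j=L(t)/t$, the measure $F_t/p_j(t)$ converges on $U_{\{j\}}$ to the density $x^{-2}$ on the $j$th axis. Take $p_{\{1,2\}}=t^{-2}$.

Let $\lambda=x^{-2}y^{-2}\,dx\,dy$, and let $\Delta$ be the diagonal image of $2x^{-3}dx$ on $(0,\infty)$. For $f\in C_c(U_{\{1,2\}})$, dominated convergence gives
$$t^2F_t(f)=\Delta(f)+(9-L(t)^2)\lambda(f)+o(1).$$
Proposition 8 and Lemma 6 then give
$$t^2Ef(W_s/t)=s\Delta(f)+\big(9s+(s^2-s)L(t)^2\big)\lambda(f)+o(1).$$

Thus $W_1$ has identical margins and is regularly varying on both $E_1$ and $E_2$, with limit $\Delta+9\lambda$ on $E_2$. For $F$, and for $W_s$ with any $s\ne1$, there are nonzero subsequential limits that are not proportional. None of these is regularly varying on $E_2$ under any normalisation.

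So compatibility cannot be dropped from Theorem 5. Since $W_2$ is a sum of two independent copies of $W_1$, the existence of the limits in Corollary 2 cannot be dropped either. The expansion in Theorem 1 still applies to this sum.
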